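\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{hyperref}
\newcommand{\mE}{\mathbb E}
\newcommand{\mP}{\mathbb P}
\newcommand{\mI}{\mathbb I}
\newcommand{\Fb}{\bar F}
\newcommand{\BY}{\mathrm{BY}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title{\bf Sign Determination after Selection:\\ A Finite-Sample Comparison of BY-Adjusted\\ and Conditional Confidence Intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Confidence intervals (CIs) for parameters whose estimates pass a threshold can be corrected for selection by conditioning or by the Benjamini--Yekutieli (BY) adjustment. Frostig, Panagiotou, Benjamini and Heller showed that the BY adjustment determines the sign at least as early, provided that the observed fraction of selected parameters is large enough, and deduced an asymptotic comparison of power. We give a finite-sample comparison with no condition on this fraction. For independent estimators with a symmetric log-concave density, BY-adjusted standard CIs determine strictly more correct signs in expectation than conditional standard CIs. This holds for every number of parameters, every threshold, every parameter vector and every error level $\alpha\le1/2$. The same is true of direction-preferring CIs with any inflation factor when $\alpha\le1/(2e)$, for a class of densities that includes the normal. For an individual normal mean the ordering can reverse, and we find the exact effect size beyond which this is possible.
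\end{abstract}

\section{Introduction}

A confidence interval (CI) is often read first for the direction of an effect, and only afterwards for its size \citep{tukey}. When $m$ parameters are estimated and CIs are reported only for the large estimates, the intervals have to be corrected for selection, and the correction leaves some signs undetermined. An analyst choosing between corrections would like to know which of them loses fewer signs.

Two corrections are in common use. \citet{by} construct a marginal CI at error level $\alpha R/m$ for each of the $R$ selected parameters. \citet{wfb} construct CIs with coverage $1-\alpha$ conditional on selection. For independent estimators, both control the false coverage rate (FCR) at level $\alpha$. Either can be combined with CIs designed for early sign determination \citep{pratt,bhs,wy}.

\citet{fpbh} introduced direction-preferring (DP) CIs and compared the two corrections. Let $t$ be the probability that a parameter equal to zero is selected. Their Theorem~5.2 assumes a symmetric unimodal density and nested marginal CIs. It states that, \emph{on the event $R/m\ge t$}, the BY-adjusted DP CI determines the preferred sign whenever the conditional DP CI does. Their Corollary~5.3 compares the limiting powers when $m\to\infty$ and $R/m$ converges to a constant that is at least $t$. These results leave open which method is more powerful for a given $m>1/t$. The event $R/m<t$ can favor conditioning, and with sparse signals its probability can be close to one half.

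Related comparisons address other questions. \citet{gs} show that a conditional procedure can always be matched, and often improved, by some unconditional procedure, which need not be that of BY. \citet{zss} compare conditional and ordinary Bonferroni tests asymptotically. For a recent review of conditional inference see \citet{npw}.

We contribute three results:
\begin{itemize}
\item \textbf{A comparison with no condition on the selected fraction.} For independent estimators, the BY adjustment yields a strictly larger expected number of correct sign determinations, for all $m$, all thresholds and all parameter values (Theorem~\ref{thm:family}). The theorem covers standard CIs and DP CIs. It also shows that BY-adjusted Pratt CIs outperform \emph{every} procedure with conditional coverage.
\item \textbf{A comparison for each parameter.} The BY adjustment is also more powerful for each individual parameter, unless that parameter is so large that its sign is almost certain to be determined anyway. For normal estimators we find the exact boundary (Theorem~\ref{thm:single}).
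\item \textbf{The role of the assumptions.} Unlike the theorem of \citet{fpbh}, our theorems assume independence and log-concavity. We show that they fail if either assumption is dropped (Proposition~\ref{prop:sharp}).
\end{itemize}

\subsection{Motivating example: Planning a secondary analysis}\label{sec:motivation}

Consider a trial with $m=22$ secondary outcomes, the number in the fish-oil trial reanalyzed by \citet{fpbh}, and suppose for illustration that the estimators are independent. CIs will be reported for outcomes with two-sided $p$-values below $t=0.05$. If the treatment affects a single outcome and this outcome is selected, then with probability $0.95^{21}\approx0.34$ it is selected alone. In that case $R/m=1/22<t$, and the conditional CI has the lower threshold for sign determination. With more unaffected outcomes, the probability that $R/m<t$ tends to $1/2$. The protocol has to name a correction before $R$ is seen, so the comparison must weigh these samples against the others.

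In \S~\ref{sec:cis} we describe the CIs and the property of them that the comparison uses. The results are in \S~\ref{sec:compare}, the example is revisited in \S~\ref{sec:application}, and \S~\ref{sec:discussion} discusses what remains open. The proofs are in the appendices.

\section{Marginal and Conditional Confidence Intervals}\label{sec:cis}

Let $Y_i$ have density $f(y-\theta_i)$, $i=1,\ldots,m$, where $f$ is positive, symmetric and unimodal. Write $F$ for its distribution function, $\Fb=1-F$, $q_p=F^{-1}(p)$, and $h=f/\Fb$ for the hazard rate. We say that $f$ has a \emph{concave score} if it is log-concave and $\psi=-f'/f$ is concave on $(0,\infty)$. The normal, logistic and Laplace densities are examples, with $\psi(x)=x$, $\tanh(x/2)$ and $1$ for $x>0$. For a fixed $c>0$, let
\[
S=\{i:|Y_i|>c\},\qquad R=|S|,\qquad t=2\Fb(c).
\]

The CI for a selected $\theta_i$ \emph{declares it positive} if $Y_i>0$ and the CI lies in $(0,\infty)$. It \emph{declares it non-positive} if $Y_i<0$ and the CI lies in $(-\infty,0]$. Zero is thus grouped with the negative values, as in \citet{wy}. A true declaration is a \emph{correct sign determination}. No declaration is made for $i\notin S$.

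\subsection{Review of the standard, Pratt and DP CIs}

Each CI below is the convex hull of the parameter values whose acceptance regions contain the observation. The standard marginal CI at error level $\gamma$ uses the regions $|y-\theta|<q_{1-\gamma/2}$. The conditional standard CI uses the shortest regions $\{y:|y|>c,\ |y-\theta|<d_\theta\}$, with $d_\theta$ chosen to give conditional probability $1-\alpha$. The Pratt CI, in the version of \citet{wy}, uses $(-\infty,\theta+q_{1-\gamma})$ for $\theta\le0$ and $(\theta-q_{1-\gamma},\infty)$ for $\theta>0$.

The DP CIs of \citet{fpbh} depend on an inflation factor $r\ge1$; we take the preferred direction to be positive. For $1/2\le\kappa<1$ put
\begin{equation}\label{eq:inflation}
\varrho(\kappa,\gamma)=\frac{q_{1-\kappa\gamma}+q_{1-(1-\kappa)\gamma}}{2q_{1-\gamma/2}},\qquad
\varrho^c(\kappa)=\frac{q_{1-\kappa\alpha t}+q_{1-(1-\kappa)\alpha t}-2c}{2(q_{1-\alpha t/2}-c)},
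\end{equation}
and define $\kappa(\gamma)$ and $\kappa^c$ by $\varrho(\kappa(\gamma),\gamma)=r=\varrho^c(\kappa^c)$. The marginal DP region is
\[
\bigl(\theta-q_{1-(1-\kappa(\gamma))\gamma},\ \theta+q_{1-\kappa(\gamma)\gamma}\bigr)\qquad\text{if }-q_{1-\gamma/2}<\theta\le0,
\]
and is the standard region otherwise. Of the conditional DP regions we need only two properties. For $\theta>0$ they are the conditional standard regions, and at $\theta=0$ the region is $(-q_{1-(1-\kappa^c)\alpha t},\,q_{1-\kappa^c\alpha t})\setminus[-c,c]$.

\subsection{Matched pairs of CIs}

A comparison of the two corrections is informative when the CIs divide the error between the two directions in a similar way. We call a family of marginal CIs and a conditional procedure \emph{matched, with shares} $\kappa_+,\kappa_-\in[1/2,1]$, if the following conditions hold.
\begin{enumerate}
\item[(M)] At every error level $\gamma\le\alpha$, the marginal CI declares a positive sign when $y>q_{1-\kappa_+\gamma}$, and a non-positive sign when $y<-q_{1-\kappa_-\gamma}$.
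\item[(C)] Whenever $\theta_i=0$, the conditional procedure declares $\theta_i$ positive with probability at most $\kappa_+\alpha t$, and non-positive with probability at most $\kappa_-\alpha t$.
\end{enumerate}
The conditional CI for $\theta_i$ may depend on all of $Y_1,\ldots,Y_m$.

\begin{proposition}\label{prop:matched}
Let the $Y_i$ be independent and $\alpha\le1/2$. The following pairs are matched.
\begin{enumerate}
\item[(a)] The marginal and conditional standard CIs, with $\kappa_+=\kappa_-=1/2$.
\item[(b)] The marginal and conditional DP CIs with a common $r\ge1$, with $\kappa_+=\kappa^c$ and $\kappa_-=1/2$, provided that $f$ has a concave score and $\alpha\le1/(2e)$.
\item[(c)] The Pratt CI and any CIs $\mathcal I_i^c$ that satisfy $\mP(\theta_i\notin\mathcal I^c_i\mid i\in S)\le\alpha$ for all $i$ and all parameter values, with $\kappa_+=\kappa_-=1$.
\end{enumerate}
\end{proposition}
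The proof is in Appendix~\ref{app:matched}. Part (b) is the substantial one, because fixing $r$ makes the share $\kappa(\gamma)$ vary with the error level.

\section{Comparing the Two Adjustments in Finite Samples}\label{sec:compare}

Let $D_i$ be the probability that the BY-adjusted CI correctly determines the sign of $\theta_i$, minus the same probability for the conditional CI. If $N^{\BY}$ and $N^c$ are the numbers of correct sign determinations of the two methods, then $\mE N^{\BY}-\mE N^c=\sum_iD_i$.

\subsection{The whole family}

\begin{theorem}\label{thm:family}
Let $Y_1,\ldots,Y_m$ be independent, and let $f$ be positive, symmetric and log-concave. Assume one of the following.
\begin{enumerate}
\item[(a)] Both methods use standard CIs, and $0<\alpha\le1/2$.
\item[(b)] Both methods use DP CIs with the same $r\ge1$, $f$ has a concave score, and $0<\alpha\le1/(2e)\approx0.184$.
\item[(c)] The BY adjustment is applied to Pratt CIs, the conditional method is any procedure with conditional coverage at least $1-\alpha$, and $0<\alpha\le1/4$.
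\end{enumerate}
Then for every $m\ge1$, every $c>0$ and every $(\theta_1,\ldots,\theta_m)\in\mathbb R^m$,
\[
\mE N^{\BY}-\mE N^c\ \ge\ \frac{\alpha mt}{4}\,\mP(R=0)\ >\ 0 .
\]
\end{theorem}

The proof is in Appendix~\ref{app:family}. The difficulty is that some $D_i$ may be negative. Let $s_i=\mP(i\in S)$, and let $R_i=1+|S\setminus\{i\}|$, which equals $R$ when $i$ is selected. We prove that, for a constant $a\ge\alpha t/4$ common to all $i$,
\begin{equation}\label{eq:target}
D_i\ \ge\ a\,\{1-ms_i\,\mE(1/R_i)\}.
\end{equation}
The leave-one-out calculation behind FCR control \citep{by} gives
\begin{equation}\label{eq:loo}
\sum_{i=1}^m s_i\,\mE(1/R_i)=\mE\sum_{i\in S}\frac1R=\mP(R>0).
\end{equation}
Hence the right sides of \eqref{eq:target} add up to $am\,\mP(R=0)$. In words, a very large parameter may lose a little under the BY adjustment, but it is almost always selected, and the others gain more from its selection than it loses.

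\subsection{An individual parameter}

\begin{theorem}\label{thm:single}
Let $Y_1,\ldots,Y_m$ be independent, let $f$ be positive, symmetric and log-concave, and consider a matched pair. Fix $i$, set $\kappa=\kappa_+$ if $\theta_i>0$ and $\kappa=\kappa_-$ otherwise, and let $b=q_{1-\kappa\alpha t}$. Assume that $\kappa\alpha\le1/(2e)$. Then, for all $m$, all $c>0$ and all values of the other parameters:
\begin{enumerate}
\item[(i)] $D_i>0$ if $|\theta_i|\le2b$;
\item[(ii)] for the standard normal density, $D_i>0$ if $|\theta_i|\le2h(b)$;
\item[(iii)] for the logistic and Laplace densities, $D_i>0$ for every $\theta_i$;
\item[(iv)] $D_i\ge-\frac{\alpha}{2}\sqrt{t(1-t)/m}$ for every $\theta_i$.
\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app:single}. For standard and DP CIs, $b$ is the value that $|Y_i|$ must reach for the conditional CI to determine the correct sign. Outside the range in (i), it does so with probability greater than $1-\kappa\alpha t$. The range in (ii) is wider, since $h(b)>b$. Within the present model, part (iv) strengthens the asymptotic comparison of \citet{fpbh}: it has a rate, it is uniform in the parameters, and it does not require $R/m$ to converge.

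\subsection{Sharpness}

The first two parts of the next proposition show that the constants $2h(b)$ and $1/(2e)$ in Theorem~\ref{thm:single} cannot be increased.

\begin{proposition}\label{prop:sharp}
Let both methods use standard CIs with $\alpha\le1/2$, let $b=q_{1-\alpha t/2}$, and let $\theta_2=\cdots=\theta_m=0$. In (i)--(iii) the estimators are independent.
\begin{enumerate}
\item[(i)] For the standard normal density, any $c$ and $\alpha$, and any $\theta_1>2h(b)$, we have $D_1<0$ for all large $m$.
\item[(ii)] For the Laplace density and any $\alpha>1/e$, there are $m$ and $c$ such that $D_1<0$ at $\theta_1=2b$.
\item[(iii)] For the Cauchy density, there are $m$, $c$, an arbitrarily small $\alpha$ and $\theta_1\in(0,2b)$ such that $D_1<0$ and $\mE N^{\BY}<\mE N^c$.
\item[(iv)] The conclusion of (iii) also holds for suitable jointly normal estimators with unit variances and nonnegative correlations.
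\end{enumerate}
\end{proposition}
The proof is in Appendix~\ref{app:sharp}.

\section{Application to the Planning Example}\label{sec:application}

Return to \S~\ref{sec:motivation}, with independent normal estimators and $\alpha=t=0.05$. By Theorem~\ref{thm:family}, the BY adjustment is expected to determine more signs correctly, whatever the true effects are.

For an individual outcome, standard CIs have $b\approx3.02$ and $2h(b)\approx6.6$. DP CIs with the recommended $r=1.3$ have $b\approx2.81$ in the preferred direction \citep{fpbh}, and so $2h(b)\approx6.2$. The BY adjustment is therefore more powerful for every effect of up to six standard errors. An effect beyond $2h(b)$ passes the conditional threshold with probability above $0.999$, and with $m=22$ the BY adjustment loses less than $0.0012$ in power for it.

\section{Discussion}\label{sec:discussion}

\citet{fpbh} recommend the BY adjustment for a prespecified family, on the grounds that it determines more signs on average. For independent normal estimators at the usual confidence levels, Theorem~\ref{thm:family} shows that this holds without exception. The comparison concerns signs only. Conditional CIs keep their stronger coverage guarantee, and they can be shorter for large estimates.

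For standard CIs our result covers the entire range of $\alpha$ considered by \citet{fpbh}. For DP CIs it does not: we need $\alpha\le1/(2e)$ and a concave score, and we have not determined how far either condition can be relaxed. Some bound on $\kappa\alpha$ is needed for matched pairs, since at $\kappa_+\alpha=\kappa_-\alpha=1/2$ the conditional procedure may declare the sign of every selected estimate. Finally, Proposition~\ref{prop:sharp}(iv) rules out an extension to all positively correlated normal estimators. Clinical outcomes are usually correlated, and it would be useful to know how much dependence the ordering tolerates.

\begin{thebibliography}{99}
\bibitem[Benjamini et~al.(1998)]{bhs} Benjamini, Y., Hochberg, Y. and Stark, P.~B. (1998). Confidence intervals with more power to determine the sign: two ends constrain the means. \emph{J. Amer. Statist. Assoc.} 93, 309--317.
\bibitem[Benjamini et~al.(2006)]{bky} Benjamini, Y., Krieger, A.~M. and Yekutieli, D. (2006). Adaptive linear step-up procedures that control the false discovery rate. \emph{Biometrika} 93, 491--507.
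\bibitem[Benjamini and Yekutieli(2005)]{by} Benjamini, Y. and Yekutieli, D. (2005). False discovery rate--adjusted multiple confidence intervals for selected parameters. \emph{J. Amer. Statist. Assoc.} 100, 71--81.
\bibitem[Frostig et~al.(2024)]{fpbh} Frostig, T., Panagiotou, O.~A., Benjamini, Y. and Heller, R. (2024). Direction-preferring confidence intervals. arXiv:2404.00319, revised version.
\bibitem[Goeman and Solari(2024)]{gs} Goeman, J.~J. and Solari, A. (2024). On selection and conditioning in multiple testing and selective inference. \emph{Biometrika} 111. arXiv:2207.13480.
\bibitem[Neufeld et~al.(2026)]{npw} Neufeld, A., Perry, R. and Witten, D. (2026). Inference conditional on selection: a review. arXiv:2604.09779.
\bibitem[Pratt(1961)]{pratt} Pratt, J.~W. (1961). Length of confidence intervals. \emph{J. Amer. Statist. Assoc.} 56, 549--567.
\bibitem[Sampford(1953)]{sampford} Sampford, M.~R. (1953). Some inequalities on Mill's ratio and related functions. \emph{Ann. Math. Statist.} 24, 130--132.
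\bibitem[Tukey(1991)]{tukey} Tukey, J.~W. (1991). The philosophy of multiple comparisons. \emph{Statist. Sci.} 6, 100--116.
\bibitem[van Zwet(1964)]{vz} van Zwet, W.~R. (1964). \emph{Convex Transformations of Random Variables}. Mathematisch Centrum, Amsterdam.
\bibitem[Weinstein et~al.(2013)]{wfb} Weinstein, A., Fithian, W. and Benjamini, Y. (2013). Selection adjusted confidence intervals with more power to determine the sign. \emph{J. Amer. Statist. Assoc.} 108, 165--176.
\bibitem[Weinstein and Yekutieli(2020)]{wy} Weinstein, A. and Yekutieli, D. (2020). Selective sign-determining multiple confidence intervals with FCR control. \emph{Statist. Sinica} 30, 531--555.
\bibitem[Zhao et~al.(2019)]{zss} Zhao, Q., Small, D.~S. and Su, W. (2019). Multiple testing when many $p$-values are uniformly conservative, with application to testing qualitative interaction in educational interventions. \emph{J. Amer. Statist. Assoc.} 114. arXiv:1703.09787.
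\end{thebibliography}

\appendix

\section{Proof of Proposition \ref{prop:matched}}\label{app:matched}

Write $M=1/h$ for the Mills ratio. Throughout the appendices we use standard properties of a log-concave density: $F$ and $\Fb$ are log-concave, so $h$ is nondecreasing and $h\ge\psi$; and $f(y-\mu)/f(y)$ is nondecreasing in $y$ for $\mu\ge0$. If the score is concave, then on $(0,\infty)$ it is positive and locally Lipschitz, and $\psi(x)/x$ is nonincreasing. Derivatives are understood almost everywhere.

\begin{lemma}\label{lem:score}
If $f$ has a concave score and $\Fb(x)\le1/(2e)$, then $x\psi(x)\ge1/2$.
\end{lemma}
\begin{proof}
Otherwise $x\psi(xy)\le y/2$ for $y\ge1$, and $x\psi(xy)\le1/2$ for $0<y\le1$. Thus $f(xy)/f(x)$ is at least $e^{-(y^2-1)/4}$ in the first range and at most $e^{(1-y)/2}$ in the second. By Jensen's inequality,
\[
\frac{\Fb(x)}{1/2-\Fb(x)}\ge\frac{\int_1^3e^{-(y^2-1)/4}dy}{\int_0^1e^{(1-y)/2}dy}\ge\frac{e^{-5/6}}{\sqrt e-1}>0.66 .
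\]
The left side is at most $1/(e-1)<0.6$, a contradiction.
\end{proof}

\subsection{Parts (a) and (c), and the non-preferred direction}

Condition (M) in these cases is immediate from the acceptance regions. The conditional standard CI declares a positive sign only if $y\ge d_0=q_{1-\alpha t/2}$. Since $d_\theta\to d_0$ as $\theta\downarrow0$, every $y\in(-d_0,-c)$ is accepted by some $\theta>0$. So the conditional standard and DP CIs declare a non-positive sign only if $y\le-d_0$. This gives (C) with share $1/2$.

In (c), a positive declaration at $\theta_i=0$ is a non-coverage, so it has probability at most $\alpha t$. A non-positive declaration has probability at most $\alpha\mP(i\in S)$ at every $\theta_i>0$. Letting $\theta_i\downarrow0$, the distributions converge in total variation, and (C) follows.

\subsection{Part (b), the preferred direction}

The region at $\theta=0$ gives (C) with $\kappa_+=\kappa^c$. The marginal DP CI declares a positive sign for $y>q_{1-\kappa(\gamma)\gamma}$, so (M) follows if $\kappa(\gamma)\ge\kappa^c$ for $\gamma\le\alpha$. Write
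\[
x_-=q_{1-\kappa\gamma},\qquad x_0=q_{1-\gamma/2},\qquad x_+=q_{1-(1-\kappa)\gamma}.
\]
As $\partial x_\pm/\partial\kappa=\pm\gamma/f(x_\pm)$, the function $\varrho(\cdot,\gamma)$ increases strictly from $1$. It therefore suffices to prove
\begin{equation}\label{eq:chain}
\varrho(\kappa,\gamma)\le\varrho(\kappa,\alpha)\le\varrho^c(\kappa)\qquad(\gamma\le\alpha,\ 1/2\le\kappa<1).
\end{equation}
We use that $M(x)=\int_0^\infty\exp\{-\int_0^y\psi(x+s)\,ds\}\,dy$ is convex on $(0,\infty)$, because the integrand is the exponential of a convex function of $x$.

\emph{The second inequality.} We use a convex transformation in the sense of \citet{vz}. For $x\ge0$ define $\tilde x$ by $\Fb(\tilde x)=t\Fb(x)$, and let $T(x)=\tilde x-c$. Then $T(0)=0$, $T'(x)=M(\tilde x)/M(x)$, and $(\log T')'(x)=\{M'(\tilde x)-M'(x)\}/M(x)\ge0$. So $T$ is convex. With $\gamma=\alpha$ and $\varrho=\varrho(\kappa,\alpha)\ge1$,
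\[
\varrho^c(\kappa)=\frac{T(x_-)+T(x_+)}{2T(x_0)}\ge\frac{T(\varrho x_0)}{T(x_0)}\ge\varrho .
\]

\emph{The first inequality.} Let $A=M(x_0)/x_0$. The derivative of each $x\in\{x_-,x_0,x_+\}$ with respect to $\log\gamma$ is $-M(x)$, so $\partial\varrho/\partial\gamma$ has the sign of
\[
A(x_-+x_+)-M(x_-)-M(x_+).
\]
This vanishes at $\kappa=1/2$, and its derivative in $\kappa$ is $\gamma\{Q(x_+)-Q(x_-)\}$, where $Q=(A-M')/f$. We show that $Q(x_+)\ge Q(x_-)$. From $M'=\psi M-1$ and $\psi'\le\psi/x$,
\[
fQ'=A\psi-2\psi M'-\psi'M\ge\psi\,\{A-(M+2xM')/x\}.
\]
The function $H=-\log(2\Fb)$ is convex with $H(0)=0$, and $H(x_-)\ge1$. Hence $H(x_0)\le H(x_-)+\log2\le2H(x_-)\le H(2x_-)$, so $x_0\le2x_-$. For $x_-\le x\le x_0$, convexity of $M$ and $M'\le0$ now give
\[
M(x)+2xM'(x)\le M(x)+(x_0-x)M'(x)\le M(x_0).
\]
The left side is also at most $M(x_0)$ for $x\ge x_0$, since $M$ is nonincreasing. Thus $fQ'\ge A\psi(x)(x-x_0)/x$ for $x\ge x_-$.

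By Lemma~\ref{lem:score}, $xf(x)^2$ is nonincreasing on $[x_-,\infty)$, so $\omega(x)=\psi(x)/\{xf(x)^2\}$ is nondecreasing there. Consequently
\[
Q(x_+)-Q(x_-)\ge A\int_{x_-}^{x_+}(x-x_0)\,\omega(x)f(x)\,dx\ge A\,\omega(x_0)\int_{x_-}^{x_+}(x-x_0)f(x)\,dx .
\]
The last integral vanishes at $\kappa=1/2$, and its derivative in $\kappa$ is $\gamma(x_++x_--2x_0)\ge0$. This proves \eqref{eq:chain}. \qed

\section{Proof of Theorem \ref{thm:family}}\label{app:family}

\subsection{Reduction to a function of the number selected}\label{app:reduction}

Consider a matched pair and fix $i$. Let $\kappa$ and $b$ be defined as in Theorem~\ref{thm:single}, and put
\[
\mu=|\theta_i|,\qquad u=\kappa\alpha t=\Fb(b),\qquad\eta=2\kappa\alpha,\qquad v=\frac{1-s_i}{1-t},\qquad U=\frac{mt}{R_i}.
\]
In all cases of the theorem $\eta\le1/2$. Unimodality gives $s_j\ge t$ for all $j$, so $0<v\le1$. Also $U\ge t$, and $U$ is independent of $Y_i$. For $w>u$ define
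\[
z(w)=q_{1-u/w},\qquad\beta(w)=F(z(w)-\mu).
\]
Then $z(1)=b$ and $z(\eta)=c$. With $z=z(w)$ we have $z'(w)=M(z)/w$ and
\begin{gather}
\beta'(w)=\frac{u}{w^2}\,\frac{f(z-\mu)}{f(z)}=\frac{f(z-\mu)M(z)}{w}=\frac{f(z-\mu)f(z)M(z)^2}{u},\label{eq:deriv}\\
\frac{d}{dz}\log\beta'(w)=\psi(\mu-z)+\psi(z)-2h(z).\label{eq:logderiv}
\end{gather}

Replace $Y_i$ by $-Y_i$ if $\theta_i\le0$. By (C) and the Neyman--Pearson lemma, applied with the other parameters held fixed, the conditional procedure makes the correct declaration with probability at most $\mP(Y_i>b)=1-\beta(1)$. By (M), the BY-adjusted CI makes it whenever $Y_i$ exceeds both $c$ and $q_{1-\kappa\alpha R_i/m}=z(U)$. Writing $\vee$ for the maximum, we obtain
\begin{equation}\label{eq:basic}
D_i\ge\beta(1)-\mE\beta(U\vee\eta).
\end{equation}

\begin{lemma}\label{lem:beta}
(i) If $\mu\le2b$, then $K=\beta'(1)$ satisfies $u\le K\le s_i$, and $\beta(1)-\beta(w)\ge K(1-w)$ for all $w>u$.

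(ii) If $\mu>2b$, then $\beta'(w)\le u\{f(\mu/2)/f(b)\}^2\le u$ for $w\ge1$, and $\beta'(w)\ge uv/w^2$ for $w\ge\eta$.
\end{lemma}
\begin{proof}
(i) Concavity of $\log F$ and of $\log\Fb$ gives
\begin{equation}\label{eq:tangents}
\beta(w)\le\beta(1)\,e^{h(\mu-b)(z-b)},\qquad h(b)(z-b)\le\log w .
\end{equation}
With $p=h(\mu-b)/h(b)\in(0,1]$, it follows that $\beta(w)\le\beta(1)w^p\le\beta(1)\{1+p(w-1)\}$. Here $p\beta(1)=f(b-\mu)/h(b)=K$. Since $|b-\mu|\le b$, we have $K\ge f(b)/h(b)=u$. Since $h(b)\ge h(b-\mu)$, we have $K\le\Fb(b-\mu)\le s_i$.

(ii) For the upper bound, use $f(\mu-z)f(z)\le f(\mu/2)^2$ and $M(z)\le M(b)=u/f(b)$ in \eqref{eq:deriv}. For the lower bound, note that $v$ is the $f$-weighted average over $(-c,c)$ of the nondecreasing ratio $f(y-\mu)/f(y)$. The ratio is therefore at least $v$ at $z\ge c$.
\end{proof}

\subsection{The distribution of the number selected}

Let $\mP_0$ and $\mE_0$ refer to the case $\theta_j=0$ for all $j\ne i$. Then $R_i-1\sim\mathrm{Bin}(m-1,t)$, and we write $p_j=\mP_0(R_i=j+1)$. If $N\sim\mathrm{Bin}(m,t)$, then
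\begin{equation}\label{eq:sizebias}
\frac{mt}{j+1}\,p_j=\mP(N=j+1)=tp_j+(1-t)p_{j+1}.
\end{equation}
Summing gives $\mE_0U=1-(1-t)^m$, an identity familiar from adaptive FDR control \citep{bky}. In general $R_i$ is stochastically at least as large as under $\mP_0$. We also need the following form of the usual sign-change argument.

\begin{lemma}\label{lem:sign}
Suppose that for some $j_0\in\{1,\ldots,m\}$ we have $G(j)\le0$ for $1\le j<j_0$ and $G(j)\ge0$ for $j_0\le j\le m$. If $\mE_0G(R_i)\ge0$, then $\mE G(R_i)\ge0$.
\end{lemma}
\begin{proof}
The ratio $L(j)=\mP(R_i=j)/\mP_0(R_i=j)$ is proportional to the mean, over all sets $B$ of $j-1$ indices other than $i$, of
\[
\prod_{l\in B}\frac{s_l(1-t)}{t(1-s_l)} .
\]
Each factor is at least $1$, and a uniformly random set of size $j$ arises by adding a random index to one of size $j-1$. So $L$ is nondecreasing, and $\mE G(R_i)=\mE_0\{G(R_i)L(R_i)\}\ge L(j_0)\mE_0G(R_i)$.
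\end{proof}

Let $t<\tau\le1/2$, and let $J\le m-1$ be the least integer $j\ge0$ with $mt\le\tau(j+1)$. We claim that
\begin{equation}\label{eq:tail}
\mE_0(\tau-U)_+\le(\tau-t)\,p_J,\qquad p_J\le p_0\,\frac{\{\tau(J+1)\}^J}{J!}.
\end{equation}
By \eqref{eq:sizebias}, $\mE_0(\tau-U)_+=\sum_{j\ge J}\{(\tau-t)p_j-(1-t)p_{j+1}\}$, which gives the first bound. For the second, write
\[
\frac{p_J}{p_0}=\frac{(mt)^J}{J!}\prod_{j=1}^J\frac{m-j}{m-mt}.
\]
The product is at most $1$ by the arithmetic--geometric mean inequality, because $mt\le(J+1)/2$.

Now define
\[
W=U\vee e^{-1},\qquad g=\mE(1-W),\qquad\ell=\mE(W-1)_+,\qquad\delta=\min\Bigl\{1,\frac{1-e^{-1}}{1-t}\Bigr\}.
\]

\begin{lemma}\label{lem:cap}
We have $g\ge\delta\,\mE(1-U)\ge\delta(1-t)^m$ and $\ell\le\mE(U-t)$.
\end{lemma}
\begin{proof}
The second inequality follows from stochastic ordering, and the bound on $\ell$ from $U\ge t$. For the first inequality, if $t\ge e^{-1}$ then $W=U$ and $\delta=1$. Otherwise take $\tau=e^{-1}$, so that $1-\delta=(\tau-t)/(1-t)$. We must show that
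\[
G=(1-\delta)(1-U)-(\tau-U)_+
\]
has nonnegative mean. As a function of $U$ it is concave and vanishes at $t$ and at $1$. It is thus nonnegative for $R_i\ge mt$ and nonpositive otherwise, and by Lemma~\ref{lem:sign} we may work under $\mP_0$. Since $(J+1)^J/J!=\prod_{j=1}^J(1+1/j)^j\le e^J$, \eqref{eq:tail} gives
\[
\mE_0(\tau-U)_+\le(\tau-t)p_0=(1-\delta)(1-t)^m=(1-\delta)\mE_0(1-U).\qedhere
\]
\end{proof}

\subsection{Proof of inequality \texorpdfstring{\eqref{eq:target}}{(2)}}

By Proposition~\ref{prop:matched}, the three pairs in the theorem are matched. By \eqref{eq:loo}, it is enough to prove \eqref{eq:target} with a common $a\ge\alpha t/4$. Since $s_i=tv+1-v$, that inequality can be written as
\begin{equation}\label{eq:target2}
D_i\ge a\Bigl\{1-\frac{s_i}{t}\,\mE U\Bigr\}=a\Bigl\{v\,\mE(1-U)-\frac{1-v}{t}\,\mE(U-t)\Bigr\}.
\end{equation}
Steps 1 and 2 treat $\eta\le t\vee e^{-1}$, which holds for all $i$ in case (b). In cases (a) and (c), $\eta$ does not depend on $i$, and Step 3 treats its remaining values.

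\medskip\noindent\emph{Step 1: $\eta\le t\vee e^{-1}$.} Let $u_*=\min(\kappa_+,\kappa_-)\alpha t\ge u/2$ and $a=\delta u_*$. Then $a\ge\alpha t/4$. We have $U\vee\eta\le W$, so \eqref{eq:basic} gives $D_i\ge\beta(1)-\mE\beta(W)$.

If $\mu\le2b$, Lemmas~\ref{lem:beta}(i) and~\ref{lem:cap} give
\begin{equation}\label{eq:small}
D_i\ge ug\ge u\delta\,\mE(1-U)>0,
\end{equation}
which implies \eqref{eq:target2}. If $\mu>2b$, Lemma~\ref{lem:beta}(ii) gives
\begin{equation}\label{eq:large}
D_i\ge uv\,\mE(1-W)_+-u\ell=u\{vg-(1-v)\ell\}.
\end{equation}
By Lemma~\ref{lem:cap}, this implies \eqref{eq:target2} whenever $tu/u_*\le\delta$. Since $t(1-t)u/u_*\le1/2<1-e^{-1}$, that condition holds whenever $tu/u_*\le1$. In particular, it holds if the shares are equal or if $t\le1/2$.

\medskip\noindent\emph{Step 2: case (b) with $t>1/2$ and $\mu>2b$.} Here $W=U$, $\delta=1$ and $a=u_*$. Let $K_1=\inf_{[t,1]}\beta'$ and $K_2=\sup_{[1,\infty)}\beta'$. Then
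\[
D_i\ge K_1\mE(1-U)_+-K_2\ell=K_1g-(K_2-K_1)\ell,
\]
and $K_1\ge uv$ by Lemma~\ref{lem:beta}(ii). So it suffices to show that
\begin{equation}\label{eq:osc}
K_2-K_1\le u(1-v)/(2t).
\end{equation}

Put $x=z(t)=q_{1-\kappa\alpha}$ and $y=\mu/2$, so that $0<x<b<y$, and let $\Lambda=\int_x^y\psi=\log\{f(x)/f(y)\}$. From $h(x)\le h(b)$ we get $f(x)/f(b)\le1/t$. Lemma~\ref{lem:beta}(ii) then gives $K_2\le ue^{-2\Lambda}/t^2$.

As $h\ge\psi$, the derivative \eqref{eq:logderiv} is at most $\psi(\mu-z)-\psi(z)$. This is nonpositive for $z\ge y$, and by concavity it is at most $2\{\psi(y)-\psi(z)\}$ for $x\le z\le y$. Therefore
\[
\log(K_2/K_1)\le2\{(y-x)\psi(y)-\Lambda\}\le2\Lambda\,\frac{y-x}{y+x}\le\frac{2\Lambda^2}{1+\Lambda}\le\Lambda^{3/2}.
\]
The second inequality uses $\Lambda\ge\psi(y)(y^2-x^2)/(2y)$, which follows from $\psi(z)\ge z\psi(y)/y$. The third uses $\Lambda\ge(y-x)/(2x)$, which follows from Lemma~\ref{lem:score}. Hence
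\[
K_2-K_1\le K_2\log(K_2/K_1)\le\frac{u}{t^2}\,\Lambda^{3/2}e^{-2\Lambda}\le\frac{u}{t^2}\Bigl(\frac3{4e}\Bigr)^{3/2}<\frac{0.15\,u}{t^2}.
\]
Finally, $v$ is at most the $f$-weighted average of the likelihood ratio over $(0,b)$. As $F(b-\mu)\le u\le t/(2e)$, this gives $v\le u/(1/2-u)\le t/(e-1)<0.6\,t$. Thus $t(1-v)\ge0.35$ for $1/2<t<1$, and \eqref{eq:osc} follows.

\medskip\noindent\emph{Step 3: equal shares and $t\vee e^{-1}<\eta\le1/2$.} Take $a=u/2=\eta t/4\ge\alpha t/4$. Since $\log2>1-e^{-1}$,
\begin{equation}\label{eq:log}
-\log(U\vee\eta)\ge\min\{1-U,\log2\}\ge1-W .
\end{equation}

If $\mu\le c$, then $w\beta'(w)$ is nonincreasing on $[\eta,\infty)$ by \eqref{eq:deriv}. So $\beta(1)-\beta(w)\ge-K\log w$ there, and \eqref{eq:basic} and \eqref{eq:log} show that \eqref{eq:small} still holds. If $\mu>2b$, Lemma~\ref{lem:beta}(ii) gives $\beta(1)-\beta(w)\ge-uv\log w$ on $[\eta,1]$, so \eqref{eq:large} still holds. In both cases \eqref{eq:target2} follows from Lemma~\ref{lem:cap}, because $t<1/2<\delta$.

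It remains to treat $c<\mu\le2b$, where $s_i\ge1/2$. Let $\bar U=\mE U\le1$ and
\[
\tilde g=1-\mE(U\vee\eta)=1-\bar U-\mE(\eta-U)_+ .
\]
By \eqref{eq:basic} and Lemma~\ref{lem:beta}(i), $D_i\ge K\tilde g$ with $u\le K\le s_i$.

Suppose first that $\tilde g\ge0$. We have $(\eta-U)_+\le1/2-t$ and $t+\bar U/(4t)\ge\bar U^{1/2}\ge\bar U$. So
\[
D_i\ge u\tilde g\ge u\Bigl(\frac12+t-\bar U\Bigr)\ge\frac u2\Bigl(1-\frac{\bar U}{2t}\Bigr)\ge a\Bigl(1-\frac{s_i\bar U}{t}\Bigr).
\]
Suppose next that $\tilde g<0$. We show below that
\begin{equation}\label{eq:last}
\tilde g+\tfrac{\eta}{4}(\bar U-2t)\ge0 .
\end{equation}
Then $D_i\ge s_i\tilde g\ge\frac\eta4(t-s_i\bar U)$, which is \eqref{eq:target2}.

The left side of \eqref{eq:last} is the mean of $1-(U\vee\eta)+\frac\eta4(U-2t)$. This is positive for $t\le U\le\eta$ and decreasing for $U\ge\eta$, so by Lemma~\ref{lem:sign} we may work under $\mP_0$. By \eqref{eq:tail} with $\tau=\eta$, the mean is then at least
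\[
\bigl(1-\tfrac\eta4\bigr)(1-t)p_0+\tfrac\eta4(1-2t)-(\eta-t)p_J\ge(\eta-t)\bigl(p_0+\tfrac14-p_J\bigr).
\]
We check that $p_J\le p_0+1/4$. This is trivial for $J=0$. For $1\le J\le4$, \eqref{eq:tail} gives $p_J\le\frac53p_0$, and so $4(p_J-p_0)\le p_J+p_0\le1$. For $J\ge5$ we have $mt\le(J+1)/2\le J-2$. Since $p_{j+1}\le p_j$ when $j+1\ge mt$, the term $p_J$ is the smallest of $p_{J-3},\ldots,p_J$, and so $p_J\le1/4$. This proves \eqref{eq:last} and the theorem. \qed

\section{Proof of Theorem \ref{thm:single}}\label{app:single}

We keep the notation of Appendix~\ref{app:family}. Now $\eta\le e^{-1}$, so $D_i\ge\beta(1)-\mE\beta(W)$. Let $\lambda=mt$ and $V=N/\lambda$, where $N\sim\mathrm{Bin}(m,t)$. By \eqref{eq:sizebias}, for any function $G$,
\begin{equation}\label{eq:V}
\mE_0G(U)=\mE\{VG(1/V);\,V>0\}.
\end{equation}

\subsection{Parts (i), (iii) and (iv)}

Part (i) is \eqref{eq:small}. For the standard logistic and Laplace densities, $\psi\le1$ and $2h(z)=1+\psi(z)$ for $z>0$. By \eqref{eq:logderiv}, $\beta$ is then concave on $[\eta,\infty)$, so $D_i\ge\beta'(1)g>0$. This is (iii). For (iv), \eqref{eq:small} and \eqref{eq:large} give $D_i\ge-u\ell$. Here $u\le\alpha t$, and
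\[
\ell\le\mE_0(U-1)_+\le\mE(1-V)_+=\tfrac12\mE|V-1|\le\tfrac12\sqrt{(1-t)/(mt)}.
\]

\subsection{Part (ii)}

At $\mu=2h(b)$ the function $\beta$ has an inflection point at $w=1$, so a tangent line no longer bounds it. We use a cubic correction, whose mean is controlled by the following lemma.

\begin{lemma}\label{lem:cubic}
If $\lambda>1$, then $\mE\{(1-V)^3/(1+V)\}\ge0$.
\end{lemma}
\begin{proof}
Note that $m\ge2$. Let $I_j=\int_0^1x^{\lambda-1}(1-x)^j(1-t+tx)^{m-j}dx>0$, so that $I_0=\mE\{1/(\lambda+N)\}$. Expanding in powers of $1+V$ shows that the expectation in the lemma equals $8\lambda I_0-4-(1-t)/\lambda$. Integrating the derivative of $x^\lambda(1-x)^j(1-t+tx)^{m-j}$ over $[0,1]$, for $j=0,1,2$, gives
\begin{align*}
2\lambda I_0&=1+\lambda(1-t)I_1,\\
(2\lambda+1-2t)I_1&=I_0+(\lambda-t)(1-t)I_2,\\
(2\lambda+2-4t)I_2&=2I_1+(m-2)t(1-t)I_3 .
\end{align*}
The third identity yields $I_2\ge I_1/(\lambda+1-2t)\ge I_1/\{2(\lambda-t)\}$. Substituting this and the first identity into the second gives $(2\lambda-t)I_1\ge1/(2\lambda)$, so $I_1\ge1/(4\lambda^2)$. The first identity now gives $8\lambda I_0\ge4+(1-t)/\lambda$.
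\end{proof}

We must show that $\beta(1)>\mE\beta(W)$. By stochastic ordering we may work under $\mP_0$. If $\lambda\le1$, then $W\le1$ and $g>0$, and we are done. So let $\lambda>1$. For the normal density,
\[
\frac{\beta(1)-\mE_0\beta(W)}{f(b-\mu)}=\int e^{\mu(y-b)}\frac{f(y)}{f(b)}\bigl[\mI(y<b)-\mP_0\{z(W)>y\}\bigr]dy .
\]
The bracket is nonnegative for $y<b$ and nonpositive for $y>b$, so the integral is nonincreasing in $\mu$. We may therefore take $\mu=2h(b)$.

\emph{A differential inequality.} Consider $w\ge t$. Then $\Fb(z)\le1/(2e)$, and so $z>1/2$. The function $k(z)=-M'(z)=1-zM(z)$ is positive and decreasing, with $k(1/2)<2/3$. The normal hazard rate is convex \citep{sampford}; equivalently, $MM''\le2k^2$. Hence
\[
\frac{d\log\{k(z)M(z)\}}{d\log w}=-\frac{MM''}{k}-k\ge-3k\ge-2 .
\]
Let $k_0=k(b)$ and $L(w)=1-M(z)/M(b)$. Then $w^3L'(w)=w^2k(z)M(z)/M(b)$ is nondecreasing and equals $k_0$ at $w=1$. Integrating from $1$ in either direction gives $L(w)\ge k_0(1-w^{-2})/2$. The function
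\[
\rho(w)=\beta'(w)/\beta'(1)=e^{2h(b)(z-b)}/w^2
\]
is at most $1$ by \eqref{eq:tangents}, and it satisfies
\begin{equation}\label{eq:rho}
-\rho'(w)=\frac{2\rho(w)L(w)}{w}\ge k_0\,\frac{w^2-1}{w^3}\,\rho(w).
\end{equation}

\emph{The cubic correction.} Let $C=2k_0/3<1/2$ and $\Omega(w)=(w-1)^3/\{w(w+1)\}$. With $x=2/(w+1)\in(0,2)$, direct calculation gives
\begin{gather*}
\Omega'(w)=1+w^{-2}-2x^2\ge0,\qquad C\,\Omega''(w)=k_0\,\frac{w^2-1}{w^3}\,\zeta(w),\\
\text{where}\quad\zeta=\frac{7x^2-5x^3+x^4}{3},\qquad1-\zeta=(1-x)\Bigl\{1+\frac{x(1-x)(3-x)}3\Bigr\}.
\end{gather*}
The last factor is positive on $(0,2)$, so $\zeta\ge1$ for $w\le1$. For $w\ge1$ we have $1/w\le x\le1$, and so $1-\zeta\ge1-x\ge(1-x^2)/2\ge C\,\Omega'$.

Put $\Delta=1-\rho-C\,\Omega'$. Then $\Delta(1)=0$, and by \eqref{eq:rho},
\[
\Delta'(w)\ge k_0\,\frac{w^2-1}{w^3}\,\{\rho(w)-\zeta(w)\}.
\]
On $[t,1]$ we have $\rho\le1\le\zeta$, so $\Delta'\ge0$ and $\Delta\le0$. At any $w>1$ with $\Delta(w)<0$ we would have $\rho>1-C\,\Omega'\ge\zeta$, and hence $\Delta'(w)>0$. As $\Delta(1)=0$, it follows that $\Delta\ge0$ on $[1,\infty)$. Thus $\int_1^w\Delta\ge0$ for all $w\ge t$, that is,
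\[
\beta(1)-\beta(w)\ge\beta'(1)\{1-w+C\,\Omega(w)\}.
\]

\emph{Taking expectations.} Since $\Omega$ is nondecreasing, \eqref{eq:V} and Lemma~\ref{lem:cubic} give
\[
\mE_0\Omega(W)\ge\mE_0\Omega(U)=\mE\frac{(1-V)^3}{1+V}-\mP(V=0)\ge-(1-t)^m .
\]
With Lemma~\ref{lem:cap}, we conclude that $\beta(1)-\mE_0\beta(W)\ge\beta'(1)(\delta-C)(1-t)^m>0$. \qed

\section{Proof of Proposition \ref{prop:sharp}}\label{app:sharp}

For $\theta\le0$, unimodality gives $\mP_\theta(|Y-\theta|\ge b-\theta\mid|Y|>c)\le2\Fb(b)/t=\alpha$. So $\theta+d_\theta\le b$, with equality at $\theta=0$. The conditional standard CI therefore declares a positive sign exactly when $y\ge b$. In all four parts $Y_1$ is independent of the other estimators, so in the notation of Appendix~\ref{app:reduction},
\[
D_1=\beta(1)-\mE\beta(U\vee\alpha).
\]

(i) By \eqref{eq:logderiv}, $\beta''(1)>0$ when $\theta_1>2h(b)$. As $m\to\infty$, the variable $U\le m$ lies outside any fixed neighborhood of $1$ with exponentially small probability. Also $\mE(U-1)=-(1-t)^m$ and $m\mE(U-1)^2\to(1-t)/t$. A second-order expansion gives $mD_1\to-\beta''(1)(1-t)/(2t)<0$.

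(ii) Choose $\alpha'\in(1/e,\alpha)$. By Stirling's formula there is an integer $j\ge1$ with $(\alpha-\alpha')(\alpha'j)^j/j!>1$. Put $\lambda=\alpha'j$ and $t=\lambda/m$, and let $m\to\infty$, so that $b\to\infty$. For $\alpha\le w\le\lambda\vee1$ and large $m$, we have $z(w)=b+\log w\le2b$ and $\beta(w)=uw$. With $Z\sim\mathrm{Poisson}(\lambda)$,
\[
D_1/u=(1-t)^m-\mE(\alpha-U)_+\ \longrightarrow\ e^{-\lambda}-\mE\{\alpha-\lambda/(1+Z)\}_+ .
\]
The contribution of $Z=j$ alone makes the limit negative.

In (iii) and (iv) we fix $m$ and $c$ and let $\alpha\to0$. The BY error level is at most $\alpha$, so $\sum_{j\ge2}D_j\le m\alpha/2$ under any dependence.

(iii) Take $mt>1$ and $\theta_1=b+\sqrt b$. Then $\beta(1)\to0$. For the Cauchy distribution $z(mt)/b\to mt$, so $\beta(mt)\to1$. As $U=mt$ with probability $(1-t)^{m-1}$, both $D_1$ and $\sum_jD_j$ have upper limit at most $-(1-t)^{m-1}$.

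(iv) Let $Y_2=\cdots=Y_m$ be independent of $Y_1$, take $m$ with $tm^{1-t}>1$, and let $\theta_1=b$. Then $U=mt$ with probability $1-t$, and $U=t$ otherwise. For the normal distribution $b\{z(w)-b\}\to\log w$, so
\[
bD_1\to-f(0)\,\mE\log U=-f(0)\log(tm^{1-t})<0,
\]
whereas $bm\alpha\to0$. Thus $D_1<0$ and $\sum_jD_j<0$ for all small $\alpha$. For any such $\alpha$, both inequalities persist by continuity when the common correlation of $Y_2,\ldots,Y_m$ is slightly below $1$. \qed

\end{document}
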